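\documentclass[10pt,twoside]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Act}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hi}{\mathbb{H}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\ind}{\mathrm{ind}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title{\bf The Morse Complex of a Convex Multiple Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider first order variational integrals for maps between compact manifolds of arbitrary dimension. The Lagrangian is uniformly convex in the derivative, and its growth lies between two powers larger than the dimension of the domain. The critical points of such an integral may be singular, and smooth maps need not be dense in the energy space. We prove that if the linearized Euler-Lagrange system has only the trivial solution at each critical point, then the integral decreases along a $C^\infty$ Morse-Smale vector field, whose Morse complex computes the homology of the space of continuous maps. We also prove that this non-degeneracy holds after adding almost any smooth potential from an explicit family. No regularity theory is used.
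\end{abstract}

\section{Introduction}

We are concerned with the multiple integral
\[
\Act_L(u)=\int_\Sigma L(x,u(x),du(x))\,dx ,
\]
where $u$ maps a compact manifold $\Sigma$ of dimension $m$ into a closed manifold $M$, and $L$ is uniformly convex in $du$. When $L$ grows like $|du|^p$ with $p>m$, the functional $\Act_L$ is continuously differentiable on the Banach manifold $W^{1,p}(\Sigma,M)$ and satisfies the Palais-Smale condition. This is enough for Lusternik-Schnirelmann theory (see \cite{pal68}). The extension of Morse theory from curves to multiple integrals, which was one of the goals of Palais and Smale \cite{ps64,sma64}, asks for more. The solutions should generically be non-degenerate, they should be counted according to their index, and, in today's language, they should generate a chain complex.

For $m=1$ and $p=2$ such a complex was constructed by Abbondandolo and Schwarz \cite{as09}. They observed that $\Act_L$ is in general not twice differentiable, and replaced its gradient by a smooth vector field. In higher dimension one meets three further obstacles. The space $W^{1,p}$ is not isomorphic to its dual, so a Hessian is never invertible or even Fredholm, and neither the Morse lemma nor the Sard-Smale theorem applies. The space $W^{1,p}$ carries no smooth bump function, unless $p$ is an even integer (see \cite{bf66}). Finally, critical points need not be $C^1$: already for $m=3$, a smooth uniformly convex integrand may have a singular minimizer \cite{ms16}.

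Our purpose is to show that Morse theory holds in spite of these facts. At a critical point, the second variation defines a Hilbert space with a weight which depends on that point and is in general unbounded. We call the critical point non-degenerate if the linearized system has only the trivial solution in this space. Theorem \ref{main} states that, if all critical points are non-degenerate, then $\Act_L$ is a Lyapunov function for a $C^\infty$ Morse-Smale vector field on the energy space. Theorem \ref{generic} states that all critical points become non-degenerate after adding to $L$ almost any potential from an explicit family of smooth ones. The Morse complex and the Morse inequalities follow, see Corollary \ref{coro}.

No structure is imposed on $L$ besides convexity and growth, and $L$ is only assumed to be measurable in $x$. The growth may depend on $x$ as well, so that variable exponents and double phase integrands are included. For these, smooth maps may fail to be dense in the energy space, even above the dimension \cite{bds20}.

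Morse theory on Banach manifolds goes back to Uhlenbeck \cite{uhl72} and Tromba \cite{tro77}. In particular, the idea of expressing non-degeneracy by a hyperbolic linear vector field along which the functional decreases is Uhlenbeck's. Critical groups for scalar problems of $p$-Laplace type were computed by Cingolani and Vannella \cite{cv03}, and a Morse complex for a problem of this kind was constructed by Asselle and Starostka \cite{ast24}. These results rely on the $C^1$ regularity of the critical points, which makes the weight bounded. Lu \cite{lu19} proved splitting lemmas and Morse inequalities for systems without using regularity, in the Hilbert setting of quadratic growth. Here the substitute for regularity is a Caccioppoli inequality, obtained from a test function of the kind used by Ladyzhenskaya and Ural'tseva \cite{lu68}. Moreover, our local estimates hold on neighborhoods in the \emph{uniform} topology, so the local vector fields can be glued by functions which are smooth for a weaker norm. For genericity we replace the Sard-Smale theorem by Minty's parametrization of monotone sets \cite{min62} and by Sard's theorem for Lipschitz maps.

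We do not reach manifold valued problems with $p\le m$, such as harmonic maps from surfaces, nor integrands which are only quasiconvex. In the latter case the main theorem is false, see Remark \ref{qc}.

Section \ref{morse} collects the facts about the Morse complex that we need. In Section \ref{basic} we introduce the class of Lagrangians and study the first and second variation of $\Act_L$. Section \ref{pseudo} contains the construction of the vector field, the central step being Lemma \ref{crit}. Section \ref{gen} deals with genericity.

\section{The Morse complex}
\label{morse}

Let $\M$ be a closed smooth submanifold of a separable Banach space $\B$, and let $f:\M\to\R$ be a $C^1$ function which is bounded from below. A zero $v$ of a vector field $X$ is \emph{hyperbolic} if the linearization of $X$ at $v$ has no spectrum on the imaginary axis. Its \emph{index} $\ind(v)$ is then the dimension of the unstable manifold $W^u(v)$, that is, the codimension of the stable manifold $W^s(v)$. We consider the following conditions.
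\begin{enumerate}
\item[(X1)] $X$ is smooth, and its zeros are hyperbolic and have finite index.
\item[(X2)] $f$ is a Lyapunov function: $Df(u)[X(u)]<0$ whenever $X(u)\ne0$.
\item[(X3)] Every sequence $(u_h)$ with $f(u_h)$ bounded and $Df(u_h)[X(u_h)]\to0$ has a converging subsequence.
\item[(X4)] The flow of $X$ is defined for all positive times.
\item[(X5)] $W^u(v)$ and $W^s(w)$ meet transversally, for all zeros $v,w$.
\end{enumerate}
The next result is proved, for Banach manifolds, in \cite{am06}. A summary can be found in \cite[Section 2]{as09}.

\begin{theorem}
\label{complex}
Assume (X1)--(X5) and orient the unstable manifolds. If $\ind(v)-\ind(w)=1$, there are finitely many orbits from $v$ to $w$; let $n(v,w)$ be their signed number. Then $\partial v=\sum_w n(v,w)\,w$ is a boundary operator on the free Abelian group generated by the zeros of $X$, graded by the index, and its homology is isomorphic to $H_*(\M;\mathbb Z)$. The zeros in $\{f<a\}$ generate a finitely generated subcomplex, whose homology is $H_*(\{f<a\};\mathbb Z)$.
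\end{theorem}

Since bump functions are not available, we state the usual transversality argument in a form which does not need them.

\begin{lemma}
\label{trans}
Assume that $X$ satisfies (X1)--(X3), that the sublevels of $f$ are bounded in $\B$, and that $X$ is bounded on them. Let $Z_i$, $i\in\N$, be vector fields on $\M$ which are restrictions of smooth maps $\B\to\B$ that are bounded on bounded sets together with all their derivatives. Assume that:
\begin{enumerate}
\item[(a)] each $Z_i$ vanishes near the zeros of $X$, and $|Df[Z_i]|\le C_i|Df[X]|$ on $\M$;
\item[(b)] if $\gamma:[-\infty,+\infty]\to\M$ is continuous and injective, $X(\gamma(0))\neq0$, and $\beta$ is a continuous field of covectors along $\gamma|_{\R}$ with $\beta(0)\ne0$, then for some $i$ the function $\tau\mapsto\beta(\tau)[Z_i(\gamma(\tau))]$ has compact support and non-zero integral.
\end{enumerate}
Then some vector field of the form $X+\sum_i t_iZ_i$ satisfies (X1)--(X5) and has the same zeros as $X$, with the same linearizations.
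\end{lemma}

\begin{proof}
After rescaling $Z_i$, we may assume that $C_i\le1/2$ and that the derivatives of $Z_i$ of order $0,\dots,i$ are bounded by $1$ on the ball of radius $i$. Let $T$ be the open unit ball of $\ell^1$ and set $X_t=X+\sum t_iZ_i$ for $t\in T$. This field is smooth in $(t,u)$, it agrees with $X$ to first order at the zeros of $X$, and $Df[X_t]\le\frac12Df[X]$. So it satisfies (X1)--(X3). It is bounded on sublevels and $\M$ is closed, so it satisfies (X4).

Fix two distinct zeros $v,w$. By the stable manifold theorem with parameters, the manifolds $W^u_t(v)$ and $W^s_t(w)$ form two smooth families over $T$. We claim that these families are transverse in $T\times\M$. Let $\gamma$ be an orbit of $X_t$ from $v$ to $w$, let $\beta(0)\ne0$ be a covector which annihilates the tangent spaces of $W^u_t(v)$ and $W^s_t(w)$ at $\gamma(0)$, and let $\beta(\tau)$ be its transport by the linearized flow. A change of $t_i$ does not affect the vector field near $v$ and $w$. By the variation of constants formula, it displaces the unstable manifold relative to the stable one with a velocity on which $\beta(0)$ takes the value $\int_\R\beta(\tau)[Z_i(\gamma(\tau))]\,d\tau$. By (b) this is not zero for some $i$, which proves the claim.

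The projection from the intersection of the two families to $T$ is then a smooth Fredholm map. Its regular values are the parameters $t$ for which $W^u_t(v)$ is transverse to $W^s_t(w)$. There are countably many pairs $v,w$, so the Sard-Smale theorem concludes the proof.
\end{proof}

\section{Basic properties of the action functional}
\label{basic}

\paragraph{Growth functions.}
Let $\Sigma$ be a compact Riemannian manifold of dimension $m$, possibly with smooth boundary, and let $M$ be a closed manifold, embedded in $\R^N$. We fix exponents
\[
2\le p\le q<\infty,\qquad p>m,
\]
and a function $\Phi:\Sigma\times[0,\infty)\to[0,\infty)$ which is measurable in $x$ and convex in $t$, such that $\Phi(x,1)=1$, $t^{-p}\Phi(x,t)$ is non-decreasing in $t$, and $t^{-q}\Phi(x,t)$ is non-increasing in $t$. The basic example is $\Phi=t^p$. We set
\[
\omega(x,t)=t^{-2}\Phi(x,t),
\]
and we omit the variable $x$ from now on. The function $\omega$ is non-decreasing, and it is at least $1$ for $t\ge1$. For $a>0$ and $b\ge0$, comparing $a$ with $b$ gives
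\begin{gather}
\omega(a)\,b^2\le\Phi(a)+\Phi(b),\qquad \omega(a)\,ab\le\Phi(a)+\Phi(b), \label{young}\\
\Phi(a+b)\le 2^q\,\Phi(a)\ \text{ if } b\le a,\qquad \Phi(a+b)\le4\,\omega(a+b)\,b^2\ \text{ if } b\ge a. \label{split}
\end{gather}
The functions $g$ with $\int\Phi(|g|)<\infty$ form a separable Banach space $L^\Phi\subset L^p$. A sequence $(g_h)$ is bounded, or tends to zero, in $L^\Phi$ if and only if the integrals $\int\Phi(|g_h|)$ do (see \cite{hh19}).

\paragraph{The Lagrangians.}
A Lagrangian is a function $L(x,u,\xi)$ of $x\in\Sigma$, $u\in M$ and $\xi\in\mathrm{Hom}(T_x\Sigma,T_uM)$, which is measurable in $x$ and $C^2$ in $(u,\xi)$. We write $W=1+|\xi|$. We assume that, on compact subsets of coordinate charts of $\Sigma\times M$, there are positive numbers $\ell_1,\ell_2$ such that:
\begin{enumerate}
\item[(L1)] $L$, $L_u$ and $L_\xi$ are bounded by $\ell_1$ at $\xi=0$, and
\[
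|L_{\xi\xi}|\le\ell_1\,\omega(W),\qquad |L_{u\xi}|\le\ell_1\,\omega(W)W,\qquad |L_{uu}|\le\ell_1\,\omega(W)W^2;
\]
\item[(L2)] $L_{\xi\xi}\ge\ell_2\,\omega(W)\,I$.
\end{enumerate}
For $m=1$ and $\Phi=t^2$ these are the conditions of \cite{as09}. Among the examples are $(1+|\xi|^2)^{p(x)/2}$, with $p(x)\in[p,q]$ measurable, and $(1+|\xi|^2)^{p/2}+a(x)(1+|\xi|^2)^{q/2}$, with $a\ge0$ bounded and measurable. In general $L$ need not be a function of $|\xi|$.

The letters $c$ and $C$ denote positive constants which may change from line to line. Integration in $\xi$ gives
\begin{equation}
\label{growth}
\begin{gathered}
|L_\xi|\le C\omega(W)W,\qquad |L|+|L_u|\le C\Phi(W),\\
L\ge c\,\Phi(W)-C,\qquad L_\xi\cdot\xi\ge c\,\Phi(W)-C.
\end{gathered}
\end{equation}

\paragraph{The Banach manifold of maps.}
Let $\B$ be the space of continuous maps $u:\Sigma\to\R^N$ with $du\in L^\Phi$, with the norm $\|u\|=\|u\|_\infty+\|du\|_{L^\Phi}$. It embeds in the H\"older space $C^{1-m/p}$. Composition with a smooth function is a smooth map on $\B$, by the chain rule and because multiplication $C^0\times L^\Phi\to L^\Phi$ is continuous.

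We fix a closed set $\Gamma\subset\Sigma$ and a map $\bar u\in\B$ with values in $M$, and we set
\[
\M=\{u\in\B\mid u(\Sigma)\subset M,\ u=\bar u\text{ on }\Gamma\}.
\]
The choice $\Gamma=\partial\Sigma$ gives the Dirichlet problem, and $\Gamma=\emptyset$ the natural boundary conditions. The set $\M$ is a closed smooth submanifold of $\B$. Its inclusion in the space $C_\Gamma(\Sigma,M)$ of continuous maps which agree with $\bar u$ on $\Gamma$ is a homotopy equivalence: one replaces $M$ by a tubular neighborhood and applies Palais' theorem on dense inclusions \cite{pal66}.

If $g:\Sigma\to M$ is smooth, the maps which are uniformly close to $g$ have the form $\exp_g v$, where $v$ is a section of $g^*TM$ whose length is less than half the injectivity radius. This identifies a subset of $\M$, open in the uniform topology, with a convex subset of an affine space over
\[
\E=\{\varphi \text{ continuous section of } g^*TM \mid \nabla\varphi\in L^\Phi,\ \varphi=0\text{ on }\Gamma\}.
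\]
We call this a \emph{chart}. The differential of $\exp_gv$ is an invertible affine function of $\nabla v$, with smooth coefficients depending on $(x,v)$. By the chain rule and (\ref{growth}), the Lagrangian in a chart, still denoted by $L(x,v,\nabla v)$, satisfies (L1), (L2) and (\ref{growth}).

\paragraph{The first variation.}
In a chart we set
\[
D\Act_L(v)[\eta]=\int_\Sigma \bigl(L_\xi(x,v,\nabla v)\cdot\nabla\eta+L_u(x,v,\nabla v)\cdot\eta\bigr),\qquad\eta\in\E .
\]
This functional is bounded, by (\ref{young}) and (\ref{growth}). Given two points $v$ and $v+\varphi$ of the chart, we define
\[
W=1+|\nabla v|,\qquad W_\varphi=W+|\nabla\varphi|,\qquad
U_\varphi\eta=\bigl(\omega(W_\varphi)^{1/2}\,\nabla\eta,\ \Phi(W_\varphi)^{1/2}\,\eta\bigr),
\]
and we measure the size of $\varphi$ by
\[
e(\varphi)=\|U_\varphi\varphi\|_2^2=\int_\Sigma\bigl(\omega(W_\varphi)|\nabla\varphi|^2+\Phi(W_\varphi)|\varphi|^2\bigr).
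\]
This quantity dominates $\|\varphi\|_{W^{1,2}}^2$ and $\int\Phi(|\nabla\varphi|)$, so $e(\varphi_h)\to0$ implies $\varphi_h\to0$ in $\E$. Integrating the Hessian of $L$ along the segment from $v$ to $v+\varphi$, we obtain
\begin{equation}
\label{diff}
\bigl(D\Act_L(v+\varphi)-D\Act_L(v)\bigr)[\eta]=\int_\Sigma\langle A_\varphi U_\varphi\varphi,U_\varphi\eta\rangle ,
\end{equation}
where $A_\varphi(x)$ is the symmetric matrix whose blocks are
\[
a_\varphi=\frac{\int_0^1L_{\xi\xi}\,d\tau}{\omega(W_\varphi)},\qquad
\frac{\int_0^1L_{u\xi}\,d\tau}{\omega(W_\varphi)W_\varphi},\qquad
\frac{\int_0^1L_{uu}\,d\tau}{\Phi(W_\varphi)},
\]
the derivatives being evaluated at $(x,v+\tau\varphi,\nabla v+\tau\nabla\varphi)$. The number $1+|\nabla v+\tau\nabla\varphi|$ is at most $W_\varphi$. It is at least $W_\varphi/6$ for $\tau\le1/4$ if $|\nabla\varphi|\le2|\nabla v|$, and for $\tau\ge3/4$ otherwise. Hence (L1) and (L2) give
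\begin{equation}
\label{matrix}
|A_\varphi|\le C,\qquad a_\varphi\ge c\,I .
\end{equation}

\begin{proposition}
\label{first}
In every chart there are positive numbers $\delta_0,c,C$ such that, whenever $\|\varphi\|_\infty\le\delta_0$,
\begin{align}
\bigl(D\Act_L(v+\varphi)-D\Act_L(v)\bigr)[\varphi]&\ge c\,e(\varphi)-C\int_\Sigma\Phi(W)|\varphi|^2, \label{mono}\\
\bigl|\bigl(D\Act_L(v+\varphi)-D\Act_L(v)\bigr)[\eta]\bigr|&\le C_v\|\eta\|\,\bigl(e(\varphi)^{1/2}+e(\varphi)\bigr), \label{cont}
\end{align}
where $C_v$ depends also on $v$. The functional $\Act_L$ is $C^1$ on $\M$, it is bounded from below, and its sublevels are bounded in $\B$.
\end{proposition}

\begin{proof}
By (\ref{diff}), (\ref{matrix}) and Young's inequality, the left-hand side of (\ref{mono}) is at least $c\,e(\varphi)-C\int\Phi(W_\varphi)|\varphi|^2$. By (\ref{split}),
\[
\int\Phi(W_\varphi)|\varphi|^2\le2^q\int\Phi(W)|\varphi|^2+4\|\varphi\|_\infty^2\,e(\varphi),
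\]
and (\ref{mono}) follows if $\delta_0$ is small. By (\ref{young}) and (\ref{split}),
\begin{equation}
\label{Ueta}
\|U_\varphi\eta\|_2^2\le C\|\eta\|^2\int\Phi(W_\varphi),\qquad \int\Phi(W_\varphi)\le C_v\,(1+e(\varphi)).
\end{equation}
With the Cauchy-Schwarz inequality, this proves (\ref{cont}). The first inequality in (\ref{Ueta}) also shows that $e(\varphi)\to0$ for $\varphi\to0$ in $\E$, so $D\Act_L$ is continuous. Since $\Act_L(v+\varphi)-\Act_L(v)=\int_0^1D\Act_L(v+\tau\varphi)[\varphi]\,d\tau$, the functional is $C^1$. The remaining assertions follow from (\ref{growth}).
\end{proof}

The critical points of $\Act_L$ are the weak solutions in $\M$ of the Euler-Lagrange system. The next inequality is all we need to know about them.

\begin{lemma}
\label{cacc}
Let $v$ be a critical point. For every $\epsilon>0$ there is $C_\epsilon$ such that
\begin{equation}
\label{hardy}
\int_\Sigma\Phi(W)|\varphi|^2\le\epsilon\int_\Sigma\omega(W)|\nabla\varphi|^2+C_\epsilon\int_\Sigma|\varphi|^2,\qquad\forall\varphi\in\E .
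\end{equation}
Besides $\epsilon$, the constant depends only on the chart, on $\ell_1,\ell_2,p,q$, and on a bound for $\|v\|$.
\end{lemma}

\begin{proof}
Let $\delta>0$. Bounded subsets of $\B$ are precompact in $C^0$, so there is a smooth section $v_0$ with $\|v-v_0\|_\infty\le\delta$ and $|\nabla v_0|\le C_\delta$, where $C_\delta$ has the stated uniformity. The section $(v-v_0)|\varphi|^2$ belongs to $\E$. Using it as a test function, we deduce from (\ref{growth}) that
\[
\int L_\xi\cdot(\nabla v-\nabla v_0)\,|\varphi|^2\le C\delta\int\bigl(\omega(W)W|\varphi||\nabla\varphi|+\Phi(W)|\varphi|^2\bigr).
\]
The right-hand side is at most $C\delta\int(\omega(W)|\nabla\varphi|^2+\Phi(W)|\varphi|^2)$. Again by (\ref{growth}), and since $\Phi(W)\le W^q$, we have $L_\xi\cdot(\nabla v-\nabla v_0)\ge c\,\Phi(W)-C'_\delta$, with $c$ independent of $\delta$. It remains to choose $\delta$ small.
\end{proof}

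\paragraph{The second variation.}
Let $v$ be a critical point. We denote by $\Hi_v$ the completion of $\E$ for the Hilbert norm
\[
\|\psi\|_v^2=\|U_0\psi\|_2^2=\int_\Sigma\bigl(\omega(W)|\nabla\psi|^2+\Phi(W)|\psi|^2\bigr).
\]
Both weights are at least $1$, so $\Hi_v$ is a space of sections of class $W^{1,2}$. The second variation
\[
Q_v(\psi,\eta)=\int_\Sigma\langle A_0U_0\psi,U_0\eta\rangle
\]
is a bounded symmetric form on $\Hi_v$. Its kernel consists of the solutions in $\Hi_v$ of the Euler-Lagrange system linearized at $v$. We say that $v$ is \emph{non-degenerate} if this kernel is zero. The \emph{Morse index} of $v$ is the maximal dimension of a subspace on which $Q_v$ is negative definite.

These notions do not depend on the chart. Indeed, a change of chart multiplies $\psi$ by a smooth invertible matrix depending on $(x,v)$, and this is an isomorphism for the norms above. By the chain rule, the second variation changes by the value of $D\Act_L(v)$ on an element of $\E$, which is zero.

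By (\ref{hardy}) and Rellich's theorem,
\begin{equation}
\label{compact}
\psi\mapsto\Phi(W)^{1/2}\psi\quad\text{is a compact operator from }\Hi_v\text{ to }L^2 .
\end{equation}
Together with (\ref{matrix}), this shows that $Q_v$ is a compact perturbation of a coercive form. So $Q_v$ is Fredholm and the Morse index is finite. Moreover,
\begin{equation}
\label{garding}
Q_v(\psi,\psi)\ge c\|\psi\|_v^2-C\|\psi\|_2^2,
\end{equation}
with the same uniformity as in Lemma \ref{cacc}.

The following statement takes the place of the Taylor expansion of $D\Act_L$.

\begin{proposition}
\label{blow}
Let $v$ be a critical point. Let $\varphi_h\in\E$ and $t_h>0$ satisfy $t_h\to0$ and $e(\varphi_h)\le Ct_h^2$. Then, along a subsequence, $\psi_h=\varphi_h/t_h$ converges weakly in $\Hi_v$ to some $\psi$, and:
\begin{enumerate}
\item $t_h^{-1}D\Act_L(v+\varphi_h)[\eta]\to Q_v(\psi,\eta)$ for every $\eta\in\E$;
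\item $\liminf\, t_h^{-2}D\Act_L(v+\varphi_h)[\varphi_h]\ge Q_v(\psi,\psi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We write $W_h,U_h,A_h,a_h$ for the objects associated with $\varphi_h$. Since $\|\varphi\|_v^2\le e(\varphi)$, the sequence $(\psi_h)$ is bounded in $\Hi_v$. Since $e(\varphi_h)\to0$, we have $\varphi_h\to0$ uniformly. After passing to a subsequence, $\psi_h\rightharpoonup\psi$ and $\nabla\varphi_h\to0$ almost everywhere. Hence $W_h\to W$ and $A_h\to A_0$ almost everywhere, and the $A_h$ are uniformly bounded. Write $U_h\psi_h=(y_h,z_h)$ and $U_0\psi=(y,z)$.

The sequence $(y_h)$ is bounded in $L^2$. The functions $r_h=(\omega(W)/\omega(W_h))^{1/2}$ are at most $1$ and tend to $1$ almost everywhere, and $r_hy_h=\omega(W)^{1/2}\nabla\psi_h\rightharpoonup y$. Therefore $y_h\rightharpoonup y$ in $L^2$.

Next, $z_h\to z$ strongly in $L^2$. Indeed, on the set where $|\nabla\varphi_h|\le W$, the function $z_h$ is the product of $\Phi(W)^{1/2}\psi_h$, which tends to $z$ by (\ref{compact}), and of a factor which is bounded by (\ref{split}) and tends to $1$ almost everywhere. On the complementary set, whose measure tends to zero, (\ref{split}) bounds the integral of $|z_h|^2$ by
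\[
4\,t_h^{-2}\int\omega(W_h)|\nabla\varphi_h|^2|\varphi_h|^2\le4C\|\varphi_h\|_\infty^2\to0 .
\]

Finally, $U_h\eta\to U_0\eta$ in $L^2$ for every $\eta\in\E$. The convergence holds almost everywhere, and by (\ref{young}) and (\ref{split})
\[
|U_h\eta|^2\le C_\eta\bigl(\Phi(W)+\Phi(|\nabla\eta|)+\omega(W_h)|\nabla\varphi_h|^2\bigr),
\]
where the right-hand side converges in $L^1$.

Now (i) follows from (\ref{diff}). In $\int\langle A_hU_h\psi_h,U_h\psi_h\rangle$ all the terms converge, except possibly $\|a_h^{1/2}y_h\|_2^2$. Since $a_h^{1/2}y_h\rightharpoonup a_0^{1/2}y$, the weak lower semicontinuity of the norm gives (ii).
\end{proof}

\section{A smooth pseudo-gradient}
\label{pseudo}

We now add the hypothesis:
\begin{enumerate}
\item[(L0)] Every critical point of $\Act_L$ on $\M$ is non-degenerate.
\end{enumerate}

\begin{theorem}
\label{main}
Assume that $L$ satisfies (L0), (L1) and (L2). Then there is a $C^\infty$ vector field $X$ on $\M$ such that:
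\begin{enumerate}
\item The zeros of $X$ are the critical points of $\Act_L$. They are hyperbolic, and their index is the Morse index.
\item $\Act_L$ is a Lyapunov function for $X$.
\item The Palais-Smale condition (X3) holds for $X$ and $\Act_L$.
\item The flow of $X$ is defined for all positive times.
\item All stable and unstable manifolds of $X$ meet transversally.
\end{enumerate}
\end{theorem}

The proof rests on two local constructions. In both of them only $\|\varphi\|_\infty$ is assumed to be small, and $\nabla\varphi$ may be arbitrarily large.

\begin{lemma}
\label{crit}
Let $v$ be a non-degenerate critical point of Morse index $k$. In a chart containing $v$ there are a bounded projector $P$ of rank $k$ on $\E$ and numbers $\delta,\lambda>0$ such that
\begin{equation}
\label{lyapcrit}
D\Act_L(v+\varphi)[2P\varphi-\varphi]\le-\lambda\,e(\varphi)\qquad\text{whenever }\|\varphi\|_\infty<\delta .
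\end{equation}
\end{lemma}

\begin{proof}
Since $\E$ is dense in $\Hi_v$, there is a $k$-dimensional subspace $V\subset\E$ on which $Q_v$ is negative definite. Since $Q_v$ is Fredholm and non-degenerate, it is coercive on the kernel of the $Q_v$-orthogonal projector $P_0:\Hi_v\to V$. The inclusion $\Hi_v\subset L^2$ is injective, so the functionals which are continuous for the $L^2$ norm are dense in the dual of $\Hi_v$. Hence we can approximate $P_0$ by an $L^2$-continuous operator $P_1:\Hi_v\to V$, and set $P=(P_1|_V)^{-1}P_1$. If the approximation is close enough, $P$ is a projector onto $V$, it is continuous for the $L^2$ norm, and $Q_v$ is positive definite on its kernel. By the symmetry of $Q_v$,
\begin{equation}
\label{reflect}
Q_v(\psi,\psi-2P\psi)=Q_v(\psi-P\psi,\psi-P\psi)-Q_v(P\psi,P\psi)>0
\end{equation}
for every non-zero $\psi\in\Hi_v$.

If (\ref{lyapcrit}) fails for all $\delta$ and $\lambda$, there are $\varphi_h\ne0$ with $\|\varphi_h\|_\infty\to0$ and
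\begin{equation}
\label{absurd}
D\Act_L(v+\varphi_h)[\varphi_h]-2D\Act_L(v+\varphi_h)[P\varphi_h]\le e(\varphi_h)/h .
\end{equation}
We have $\|P\varphi_h\|\le C\|\varphi_h\|_\infty\to0$. So by (\ref{mono}) and (\ref{cont}) the left-hand side is at least $c\,e(\varphi_h)-o(1)(1+e(\varphi_h))$, and $e(\varphi_h)\to0$.

We apply Proposition \ref{blow} with $t_h=e(\varphi_h)^{1/2}$. As $P\psi_h\to P\psi$ in the finite dimensional space $V\subset\E$, statement (i) gives
\[
t_h^{-2}D\Act_L(v+\varphi_h)[P\varphi_h]\to Q_v(\psi,P\psi).
\]
Dividing (\ref{absurd}) by $t_h^2$, we find
\begin{equation}
\label{upper}
\limsup\, t_h^{-2}D\Act_L(v+\varphi_h)[\varphi_h]\le2Q_v(\psi,P\psi).
\end{equation}
Statement (ii) and (\ref{reflect}) then force $\psi=0$. But in this case $\int\Phi(W)|\psi_h|^2\to0$ by (\ref{compact}), so (\ref{mono}) shows that the left-hand side of (\ref{upper}) is at least $c$, while the right-hand side vanishes.
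\end{proof}

\begin{lemma}
\label{regular}
Let $v\in\M$ be a point which is not critical. In a chart containing $v$ there are $\eta\in\E$ and numbers $\delta,\lambda>0$ such that
\begin{equation}
\label{lyapreg}
D\Act_L(v+\varphi)[\eta-\varphi]\le-\lambda\,(1+e(\varphi))\qquad\text{whenever }\|\varphi\|_\infty<\delta .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{growth}), the field $L_\xi(x,v,\nabla v)$ is square integrable for the finite measure $dx/\omega(W)$. We approximate it in this sense by smooth fields supported in the interior of $\Sigma$, and integrate by parts. Since $L_u(x,v,\nabla v)$ is integrable, we obtain for every $t>0$
\[
|D\Act_L(v)[\varphi]|\le t\,e(\varphi)^{1/2}+C_t\|\varphi\|_\infty .
\]
Choose $\eta_0$ with $D\Act_L(v)[\eta_0]=-1$ and set $\eta=t\eta_0$. By (\ref{mono}) and (\ref{cont}), writing $e=e(\varphi)$,
\[
D\Act_L(v+\varphi)[\eta-\varphi]\le-t-c\,e+Ct\,(e^{1/2}+e)+C_t\|\varphi\|_\infty+C\|\varphi\|_\infty^2 ,
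\]
where $C$ does not depend on $t$. For $t$ small, the third term is at most $ce/2+t/4$. With this $t$ fixed, the last two terms add up to less than $t/4$ if $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $0<\alpha<1-m/p$ and an even integer $r>m/\alpha$, and let $\F$ be the fractional Sobolev space $W^{\alpha,r}(\Sigma,\R^N)$, with
\[
\|u\|_\F^r=\int_\Sigma|u|^r+\int_\Sigma\int_\Sigma\frac{|u(x)-u(x')|^r}{\mathrm{dist}(x,x')^{m+\alpha r}}\,dx\,dx' .
\]
Then $\B\subset\F\subset C^0$, and the first inclusion is compact. The function $\|\cdot\|_\F^r$ is a continuous polynomial and $\F$ is separable, so open subsets of $\F$ admit smooth partitions of unity \cite{bf66}. The convex integral $\int\Phi(|du|)$ is lower semicontinuous under uniform convergence. Hence the closure in $\F$ of a bounded subset of $\M$ is $\F$-compact and is contained in $\M$.

For each $v\in\M$, let $Y_v$ be the vector field which is given in a chart by $\varphi\mapsto2P\varphi-\varphi$ if $v$ is critical, and by $\varphi\mapsto\eta-\varphi$ otherwise. By the two lemmas, $v$ has an open neighborhood $O_v$ in $\F$ such that $Y_v$ is defined and smooth on $O_v\cap\M$ and satisfies (\ref{lyapcrit}) or (\ref{lyapreg}) there. In particular, $O_v$ contains no critical point different from $v$. Let $(\chi_j)$ be a smooth locally finite partition of unity on $\bigcup_vO_v$, with $\mathrm{supp}\,\chi_j\subset O_{v_j}$, and set
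\[
X=\sum_j\chi_j\,Y_{v_j}.
\]
This vector field is smooth on $\M$. If the support of $\chi_j$ contains a critical point $v$, then $v_j=v$. So $X=Y_v$ on an $\F$-neighborhood of $v$. The operator $2P-I$ is the identity on $V$ and minus the identity on $\ker P$. Together with (\ref{lyapcrit}) and (\ref{lyapreg}), this proves (i) and (ii).

Let $u_0\in\M$ be a point which is not critical. On a small $\F$-neighborhood of $u_0$ only finitely many $\chi_j$ are non-zero. If the corresponding $v_j$ is critical, then $e(\varphi)\ge\|\varphi\|_2^2$ is bounded away from zero on this neighborhood. By (\ref{lyapcrit}), (\ref{lyapreg}) and (\ref{Ueta}), there is $c>0$ such that
\begin{equation}
\label{away}
D\Act_L(u)[X(u)]\le-c\int_\Sigma\Phi(1+|du|)\qquad\text{for all $u\in\M$ which are $\F$-close to }u_0 .
\end{equation}
Now let $\Act_L(u_h)$ be bounded and $D\Act_L(u_h)[X(u_h)]\to0$. A subsequence converges in $\F$ to a point $v\in\M$, which is critical by (\ref{away}). Writing $u_h=v+\varphi_h$, we get $e(\varphi_h)\to0$ from (\ref{lyapcrit}). So the subsequence converges in $\M$, which proves (iii). A sublevel of $\Act_L$ meets the supports of finitely many $\chi_j$, so $X$ is bounded on it.

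We obtain (iv) and (v) from Lemma \ref{trans}. Let $\Pi$ be a smooth compactly supported matrix function on $\R^N$ which at each point of $M$ is the orthogonal projector onto the tangent space. Consider the vector fields
\[
Z(u)=\theta(\|u-u_0\|_\F^r)\,\Pi(u)\zeta .
\]
Here $\zeta\in\B$ vanishes on $\Gamma$, $u_0\in\M$, and $\theta\ge0$ is a cut-off function such that $Z$ is supported in a closed $\F$-ball on which an estimate of the form (\ref{away}) holds. By (\ref{young}) and (\ref{growth}),
\[
|D\Act_L(u)[\Pi(u)\zeta]|\le C_\zeta\int_\Sigma\Phi(1+|du|),
\]
so these fields satisfy condition (a). We select countably many of them, letting $\zeta$ vary in a dense set, and the open ball where the cut-off is positive in a basis for the $\F$-topology of the set of non-critical points.

Let $\gamma$ and $\beta$ be as in condition (b). We can choose $\zeta$ so that $\beta(\tau)[\Pi(\gamma(\tau))\zeta]>0$ for $\tau$ near $0$. Since $\gamma$ is a continuous injective map from a compact interval to $\F$, a small $\F$-ball containing $\gamma(0)$ meets $\gamma$ only at such values of $\tau$. So (b) holds. The perturbation of $X$ given by Lemma \ref{trans} satisfies (i)--(v).
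\end{proof}

\begin{corollary}
\label{coro}
Under the assumptions of Theorem \ref{main}, the weak solutions in $\M$ of the Euler-Lagrange system of $L$, graded by the Morse index, generate a chain complex whose boundary operator counts orbits of $X$ and whose homology is $H_*(C_\Gamma(\Sigma,M);\mathbb Z)$. There are finitely many solutions below each level $a$, and they generate a subcomplex with the homology of $\{\Act_L<a\}$. In particular, in each homotopy class the number of solutions of Morse index $k$ is at least the $k$-th Betti number, over any field, of the corresponding component of $C_\Gamma(\Sigma,M)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{complex} to each component of $\M$, and recall that the inclusion $\M\subset C_\Gamma(\Sigma,M)$ is a homotopy equivalence.
\end{proof}

\begin{remark}
\label{qc}
Convexity cannot be replaced by strong quasiconvexity. M\"uller and \v Sver\'ak \cite{ms03} constructed a smooth strongly quasiconvex integrand $L(\xi)$ on $2\times2$ matrices, with bounded Hessian, whose Euler-Lagrange system has a non-zero Lipschitz solution $w$ with compact support. By adding a convex function which vanishes on a large ball, we can give $L$ growth $p>2$, and we can take a disk for $\Sigma$ and a flat torus for $M$. The zero solution of the Dirichlet problem is non-degenerate, by the Legendre-Hadamard condition. It is not isolated, because the solutions $\epsilon\,w(x/\epsilon)$ tend to zero in $W^{1,p}$.
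\end{remark}

\section{Generic non-degeneracy}
\label{gen}

Let $(h_i)_{i\ge1}$ be an orthogonal basis of $L^2(\Sigma,\R^N)$ consisting of Neumann eigenfunctions of the Laplacian, with eigenvalues $\mu_i\uparrow\infty$, scaled so that $\|h_i\|_{C^i}\le2^{-i}$. We endow the cube $K=[-1,1]^\N$ with the product of the normalized Lebesgue measures. For $s\in K$ we set
\[
L_s(x,u,\xi)=L(x,u,\xi)-\sum_is_i\,\langle h_i(x),u\rangle .
\]
The added potentials are smooth, and those lying in a given $C^\infty$ neighborhood of zero correspond to a set of positive measure.

\begin{theorem}
\label{generic}
Assume that $L$ satisfies (L1) and (L2). Then $L_s$ satisfies (L0) for almost every $s\in K$. In particular, Theorem \ref{main} and Corollary \ref{coro} apply after an arbitrarily $C^\infty$-small change of the potential.
\end{theorem}

\begin{proof}
The Lagrangians $L_s$ satisfy (L1) and (L2) with common constants. We write $\Act_s=\Act_{L_s}$. The set
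\[
\mathscr C=\{(s,u)\in K\times\M\mid D\Act_s(u)=0\}
\]
is a complete separable metric space. It is covered by countably many relatively open sets $\mathscr U$, in each of which the maps $u$ are bounded in $\B$, belong to one chart, and have mutual uniform distance at most $\delta_0$ in that chart. We fix such a set. We must show that the set $D$ of those $s$ for which some $(s,v)\in\mathscr U$ is degenerate has measure zero.

\medskip\noindent\emph{Claim 1. The set $D$ is measurable.}

\medskip
For $(s,v)\in\mathscr U$, let $Q_{s,v}$ be the second variation of $\Act_s$ at $v$. By (\ref{garding}) and Rellich's theorem, it has discrete spectrum with respect to the $L^2$ product. Since $\E$ is dense in $\Hi_v$, its eigenvalues are
\[
\lambda_j(s,v)=\inf_{\substack{V\subset\E\\ \dim V=j}}\ \max_{\substack{\psi\in V\\ \|\psi\|_2=1}}Q_{s,v}(\psi,\psi).
\]
For fixed elements of $\E$, the value of $Q_{s,v}$ is continuous in $(s,v)$, by (L1), (\ref{young}) and dominated convergence. Hence $\lambda_j$ is upper semicontinuous. The degenerate pairs form the Borel set $\bigcup_j\{\lambda_j=0\}$. Its projection $D$ is analytic, and therefore measurable.

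\medskip
For an integer $k$ to be chosen, let $y:\M\to\R^k$ have the components $y_i(u)=\int_\Sigma\langle h_i,u\rangle$. We fix the parameters $s_i$ with $i>k$, and denote by $\mathscr U'$ the corresponding slice of $\mathscr U$. On this slice we regard $s$ as a point of $\R^k$.

\medskip\noindent\emph{Claim 2. If $k$ is large enough, depending only on $\mathscr U$, there is $\Lambda>0$ such that the map $z(s,v)=s+\Lambda y(v)$ satisfies}
\begin{equation}
\label{minty}
|s'-s|^2+e(\varphi)\le C\,|z(s',v+\varphi)-z(s,v)|^2
\end{equation}
\emph{for all $(s,v)$ and $(s',v+\varphi)$ in $\mathscr U'$.}

\medskip
Denote by $\Delta s,\Delta y,\Delta z$ the increments between these two points. Let $w:\Sigma\to\R^N$ be the difference of the two maps represented by $v+\varphi$ and $v$. Then $|\varphi|\le C|w|$ and $|dw|\le C(|\nabla\varphi|+W|\varphi|)$, so $\|dw\|_2^2\le Ce(\varphi)$. Expanding $w$ in eigenfunctions, we find
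\begin{equation}
\label{modes}
\|\varphi\|_2^2\le C\mu_{k+1}^{-1}\,e(\varphi)+C_k|\Delta y|^2 ,
\end{equation}
where $C$ does not depend on $k$. Since $v+\varphi$ is critical for $\Act_{s'}$, we have
\begin{equation}
\label{forced}
D\Act_s(v+\varphi)=\Delta s\cdot Dy(v+\varphi).
\end{equation}
We evaluate this identity on $\varphi$. By Taylor's formula the right-hand side is at most $\Delta s\cdot\Delta y+C\|\varphi\|_2^2$, and here too $C$ does not depend on $k$, because $\|\sum_i\Delta s_i\,h_i\|_\infty\le2$. By (\ref{mono}) and (\ref{hardy}), the left-hand side is at least $c\,e(\varphi)-C\|\varphi\|_2^2$, with constants which are uniform on $\mathscr U$. For $k$ large, (\ref{modes}) then gives
\[
\tfrac c2\,e(\varphi)\le\Delta s\cdot\Delta y+C_k'|\Delta y|^2 .
\]
With $\Lambda=C_k'+1$ this becomes
\[
\tfrac c2\,e(\varphi)+|\Delta y|^2\le\Delta z\cdot\Delta y .
\]
Hence $|\Delta y|\le|\Delta z|$, $e(\varphi)\le C|\Delta z|^2$ and $|\Delta s|\le(1+\Lambda)|\Delta z|$, which proves the claim.

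\medskip\noindent\emph{Conclusion.}
By Claim 2, $z$ is a bijection from $\mathscr U'$ onto a set $A\subset\R^k$, and on $\mathscr U'$ we have $s=\sigma(z)$ for a Lipschitz map $\sigma$. We extend $\sigma$ to a Lipschitz map on $\R^k$. Let $A_0$ be the set of those points of the closure $\overline A$ which are not density points of $\overline A$, or at which $\sigma$ is not differentiable, or at which $D\sigma$ is singular. By Lebesgue's density theorem, Rademacher's theorem and the area formula, $\sigma(A_0)$ has measure zero. We shall show that $v$ is non-degenerate whenever $(s,v)\in\mathscr U'$ and $s\notin\sigma(A_0)$. By Claim 1 and Fubini's theorem, this proves that $D$ has measure zero.

Set $z=z(s,v)$ and let $\dot s\in\R^k$ be arbitrary. Since $z$ is a density point of $\overline A$, there are $z_h\in A$ and $t_h\downarrow0$ such that $(z_h-z)/t_h\to D\sigma(z)^{-1}\dot s$. The corresponding points $(s_h,v+\varphi_h)$ of $\mathscr U'$ satisfy $(s_h-s)/t_h\to\dot s$, and $e(\varphi_h)\le Ct_h^2$ by (\ref{minty}). Proposition \ref{blow} (i) and (\ref{forced}) produce $\psi\in\Hi_v$ such that
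\[
Q_{s,v}(\psi,\eta)=\dot s\cdot Dy(v)[\eta]
\]
for all $\eta\in\E$, and hence for all $\eta\in\Hi_v$.

Now let $\eta$ be in the kernel of $Q_{s,v}$. Since $\dot s$ is arbitrary, the last identity shows that $Dy(v)[\eta]=0$. So the $\R^N$-valued vector field represented by $\eta$ is orthogonal to $h_1,\dots,h_k$, and as in (\ref{modes}) we get $\|\eta\|_2^2\le C\mu_{k+1}^{-1}\|\eta\|_v^2$. By (\ref{garding}),
\[
0=Q_{s,v}(\eta,\eta)\ge(c-C\mu_{k+1}^{-1})\,\|\eta\|_v^2 ,
\]
with constants which are uniform on $\mathscr U$ and independent of $k$. If $k$ was chosen large enough, then $\eta=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{am06} A.~Abbondandolo and P.~Majer, \emph{Lectures on the Morse complex for infinite-dimensional manifolds}, in: Morse theoretic methods in nonlinear analysis and in symplectic topology, Springer, Dordrecht, 2006, 1--74.

\bibitem{as09} A.~Abbondandolo and M.~Schwarz, \emph{A smooth pseudo-gradient for the Lagrangian action functional}, Adv. Nonlinear Stud. 9 (2009), 597--623.

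\bibitem{ast24} L.~Asselle and M.~Starostka, \emph{A note on the Morse homology for a class of functionals in Banach spaces involving the $2p$-area functional}, NoDEA Nonlinear Differential Equations Appl. 31 (2024).

\bibitem{bds20} A.~Kh.~Balci, L.~Diening and M.~Surnachev, \emph{New examples on Lavrentiev gap using fractals}, Calc. Var. Partial Differential Equations 59 (2020).

\bibitem{bf66} R.~Bonic and J.~Frampton, \emph{Smooth functions on Banach manifolds}, J. Math. Mech. 15 (1966), 877--898.

\bibitem{cv03} S.~Cingolani and G.~Vannella, \emph{Critical groups computations on a class of Sobolev Banach spaces via Morse index}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003), 271--292.

\bibitem{hh19} P.~Harjulehto and P.~H\"ast\"o, \emph{Orlicz spaces and generalized Orlicz spaces}, Lecture Notes in Math. 2236, Springer, 2019.

\bibitem{lu68} O.~A.~Ladyzhenskaya and N.~N.~Ural'tseva, \emph{Linear and quasilinear elliptic equations}, Academic Press, 1968.

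\bibitem{lu19} G.~Lu, \emph{Morse theory methods for a class of quasi-linear elliptic systems of higher order}, Calc. Var. Partial Differential Equations 58 (2019).

\bibitem{min62} G.~J.~Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke Math. J. 29 (1962), 341--346.

\bibitem{ms16} C.~Mooney and O.~Savin, \emph{Some singular minimizers in low dimensions in the calculus of variations}, Arch. Ration. Mech. Anal. 221 (2016), 1--22.

\bibitem{ms03} S.~M\"uller and V.~\v Sver\'ak, \emph{Convex integration for Lipschitz mappings and counterexamples to regularity}, Ann. of Math. 157 (2003), 715--742.

\bibitem{pal66} R.~S.~Palais, \emph{Homotopy theory of infinite dimensional manifolds}, Topology 5 (1966), 1--16.

\bibitem{pal68} R.~S.~Palais, \emph{Foundations of global non-linear analysis}, Benjamin, 1968.

\bibitem{ps64} R.~S.~Palais and S.~Smale, \emph{A generalized Morse theory}, Bull. Amer. Math. Soc. 70 (1964), 165--172.

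\bibitem{sma64} S.~Smale, \emph{Morse theory and a non-linear generalization of the Dirichlet problem}, Ann. of Math. 80 (1964), 382--396.

\bibitem{tro77} A.~J.~Tromba, \emph{A general approach to Morse theory}, J. Differential Geom. 12 (1977), 47--85.

\bibitem{uhl72} K.~Uhlenbeck, \emph{Morse theory on Banach manifolds}, J. Funct. Anal. 10 (1972), 430--445.

\end{thebibliography}

\end{document}
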